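\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
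\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Hecke-Clifford algebras and non-cyclotomic Morita classes of fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a unitary fusion category which is not Morita equivalent to any fusion category defined over a cyclotomic field. This gives a negative answer to the Morita invariant form of a question of Etingof, Nikshych, and Ostrik. The example is the category of modules attached to the conformal embedding of $\mathfrak{sl}_5$ level $5$ into $\mathfrak{so}_{24}$ level $1$, and its Drinfeld centre is cyclotomic. More generally, for every $N\geq 4$ we determine the field of definition over $\Qab$ of the category attached to $\mathfrak{sl}_N$ level $N$. This category is cyclotomic only for $N=4$ and $N=6$, and the degree of the field is unbounded. The proof uses the path representations of the Hecke-Clifford algebras at roots of unity, due to Edie-Michell and Wenzl, to compute the Galois action on the simple objects.
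\end{abstract}

\section{Introduction}

A fusion category is \emph{defined over} a subfield $L\subseteq\C$ if, in suitable bases, all of its $6j$-symbols lie in $L$. It is \emph{cyclotomic} if it is defined over $\Qab$, the field generated by the roots of unity. Representation categories of finite groups are cyclotomic by a theorem of Brauer, and so are the fusion categories of quantum groups at roots of unity. Etingof, Nikshych, and Ostrik asked whether every fusion category is cyclotomic \cite[Section 2]{ENO}.

Morrison and Snyder showed that the answer is no \cite{MS}. Their counterexamples are one of the two even parts of the Haagerup subfactor, and one of the two even parts of the extended Haagerup subfactor. Their obstruction belongs to a single category, and not to its Morita class. Two weaker forms of the question survive these examples, and as far as we know both have remained open. Is every fusion category Morita equivalent to a cyclotomic one? Are the categories of modules over \'etale algebras in quantum group categories, the so-called quantum subgroups, always cyclotomic?

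Our aim is to answer both questions in the negative. The examples are the categories whose simple objects were recently classified by Edie-Michell and Wenzl \cite{EW}, following a presentation found by Edie-Michell and Snyder \cite{EMS}. We need some notation to state the results.

\begin{defn}
Let $N\geq 4$. We write $\cC_N$ for the modular category of $\mathfrak{sl}_N$ at level $N$, and $A\in\cC_N$ for the \'etale algebra of the conformal embedding $\cV(\mathfrak{sl}_N,N)\subset\cV(\mathfrak{so}_{N^2-1},1)$. We write $\cD_N$ for the fusion category of $A$-modules in $\cC_N$. We set
\[ [b]:=\frac{\sin(b\pi/N)}{\sin(\pi/N)},\qquad K_N:=\Qab\left(\sqrt{[b][b+2]}\ :\ 1\leq b\leq N-3\right). \]
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:morita}
No fusion category Morita equivalent to $\cD_5$ is cyclotomic. More precisely, every such category is equivalent to $\cD_5$, and $\cD_5$ is defined over a field $L\supseteq\Qab$ if and only if $L$ contains $\sqrt{(1+\sqrt5)/2}$.
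\end{thm}

The category $\cD_5$ is unitary and has $24$ simple objects. Its centre is a product of two quantum group categories, and so is cyclotomic. Thus a cyclotomic modular category can be a Drinfeld centre without being the centre of any cyclotomic fusion category.

The second half of Theorem~\ref{thm:morita} is a special case of a result for the whole family.

\begin{thm}\label{thm:field}
Let $N\geq 4$, and let $\Qab\subseteq L\subseteq\C$ be a field. Then $\cD_N$ is defined over $L$ if and only if $K_N\subseteq L$. Furthermore
\[ [K_N:\Qab]\ \geq\ \varphi(N)/2, \]
where $\varphi$ is Euler's function, and $\cD_N$ is cyclotomic if and only if $N\in\{4,6\}$.
\end{thm}

In particular, no finite extension of $\Qab$ is a field of definition for all quantum subgroups.

The idea we take from \cite{EW} is that the endomorphism algebras of $\cD_N$ are quotients of even Hecke-Clifford algebras, whose simple modules have explicit bases of paths. These modules are root of unity versions of those of Jones and Nazarov \cite{JN}, and their matrices involve the square roots $\sqrt{[m][m+1]}$. We show that some of these square roots survive in character values. The simple objects of $\cD_N$ are labeled by strict partitions $\la$, with two objects $(\la,\pm)$ when $\la$ has an even number of parts. These two objects turn out to be separated by the number
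\[ \sqrt{[\la_1][\la_2]\cdots[\la_\ell]}. \]
For example, when $N=5$, changing the sign of $\sqrt{(1+\sqrt5)/2}$ exchanges $(\la,+)$ and $(\la,-)$ for $\la=(2,1)$, $(3,1)$, $(4,2)$, $(4,3)$, and fixes the other $16$ objects.

This number is a $q$-analogue of the irrationality $\sqrt{\la_1\cdots\la_\ell}$ in the spin characters of Schur and Sergeev \cite{Sch,Ser}. The square root of an integer is cyclotomic, but the square root of a quantum integer need not be. To obtain an obstruction we must also show that the Hecke-Clifford generators are intrinsic to $\cD_N$. The strategy of finding a scalar which is independent of all choices is that of \cite{MS}.

\begin{remark}
We only determine the Morita class of $\cD_N$ for $N=5$. Also, our examples have cyclotomic centres, so they do not bear on the question of whether all modular categories are cyclotomic \cite{DHW}.
\end{remark}

The remaining sections are arranged in the following way.

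In Section~\ref{sec:prelim} we recall fields of definition and \'etale algebras. We then state the results of \cite{EMS,EW} that we use.

In Section~\ref{sec:galois} we compute the character value above, and deduce how a semilinear autoequivalence of $\cD_N$ permutes the simple objects. For even $N$ there is an additional linear symmetry, which removes one square root.

In Section~\ref{sec:field} we prove Theorem~\ref{thm:field}. In Section~\ref{sec:morita} we determine the Morita class of $\cD_5$, and prove Theorem~\ref{thm:morita}.

Clifford versions of the BMW categories, for conformal embeddings of types $B$, $C$, and $D$, have been studied by Bergquist \cite{Ber}. It would be interesting to find the fields of definition there as well.

\section{Preliminaries}\label{sec:prelim}

Our reference for tensor categories is \cite{EGNO}. All dimensions are Frobenius-Perron dimensions, and pseudo-unitary categories carry their canonical spherical structure.

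\subsection{Fields of definition}

A fusion category $\cD$ is defined over $L$ if $\cD\simeq\cD_L\otimes_L\C$ for an $L$-linear fusion category $\cD_L$ in which every simple object has endomorphism algebra $L$. Such a $\cD_L$ is called a complete rational form in \cite{MS}.

\begin{defn}
Let $\sigma\in\Aut(\C)$. A \emph{$\sigma$-autoequivalence} of $\cD$ is an additive monoidal autoequivalence $\Phi$ such that $\Phi(ca)=\sigma(c)\Phi(a)$ for all scalars $c$ and morphisms $a$.
\end{defn}

\begin{lem}\label{lem:semilinear}
\begin{enumerate}[(a)]
\item If $\cD$ is defined over $L$, then for each $\sigma\in\Aut(\C/L)$ there is a $\sigma$-autoequivalence of $\cD$ which fixes the isomorphism class of every simple object.
\item If $\cD$ is pseudo-unitary and $\sigma\in\Aut(\C/\Qab)$, then every $\sigma$-autoequivalence of $\cD$ preserves the dimensions and twists of the simple objects of the centre $\cZ(\cD)$.
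\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $\sigma$ act on the second factor of $\cD_L\otimes_L\C$.

For (b), an autoequivalence $\Phi$ preserves fusion rules, and hence dimensions. Dimensions are cyclotomic \cite[Section 8]{ENO}, so they are fixed by $\sigma$. Hence $\Phi$ carries the canonical spherical structure to one with the same positive dimensions, which must be the canonical one. It follows that $\theta_{\Phi(Y)}=\sigma(\theta_Y)$ for simple $Y\in\cZ(\cD)$. As $\theta_Y$ is a root of unity, this equals $\theta_Y$.
\end{proof}

\subsection{\'Etale algebras}\label{sub:etale}

Let $\cC$ be a non-degenerate braided fusion category, and $B\in\cC$ a connected \'etale algebra. We write $\cC_B$ for the category of $B$-modules, $\cC_B^0$ for the local modules, and $F:\cC\to\cC_B$ for the free module functor. We use the following results from \cite[Sections 3 and 5]{DMNO}.

\begin{enumerate}[(E1)]
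\item We have $\dim\cC_B=\dim\cC/\dim B$ and $\dim\cC_B^0=\dim\cC/(\dim B)^2$.
\item We have $\cZ(\cC_B)\simeq\cC\boxtimes(\cC_B^0)^{\mathrm{rev}}$. The forgetful functor sends $W\boxtimes s$ to $F(W)\otimes s$.
\item If $\cC\to\cZ(\cD)$ is a braided tensor functor, then the fusion subcategory of $\cD$ generated by the image of $\cC$ is equivalent to $\cC_B$ for some connected \'etale algebra $B$.
\item The categories $\cC$ and $\cC_B^0$ are Witt equivalent. Each Witt class contains a unique category with no non-trivial connected \'etale algebras. It is obtained from any member of the class by taking local modules over a maximal connected \'etale algebra.
\end{enumerate}

\subsection{The categories $\cD_N$}\label{sub:DN}

From now on $N\geq4$ and $q=e^{2\pi i/4N}$. Note that $i=q^N$, and that $[b]$ is the quantum integer at $q^2$.

Let $V\in\cC_N$ be the vector representation, and put $X:=F(V)\in\cD_N$. The local modules form the category $\cS_N$ of $\mathfrak{so}_{N^2-1}$ at level $1$. It is pointed for $N$ odd, and of Ising type for $N$ even. Let $g\in\cS_N$ be the vector representation, which is invertible of order two with twist $-1$. By (E2), the objects $X$ and $g$ lift to
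\[ \bX:=V\boxtimes\one,\qquad \bg:=\one\boxtimes g\qquad\text{in}\qquad \cZ(\cD_N)\simeq\cC_N\boxtimes\cS_N^{\mathrm{rev}}. \]

The Hecke-Clifford algebra $G_n$ is generated by $t_1,\dots,t_{n-1}$ and $v_1,\dots,v_n$. The $t_j$ satisfy the braid relations and $t_j-t_j^{-1}=q-q^{-1}$. The $v_j$ anticommute and square to $1$. Finally $t_jv_j=v_{j+1}t_j$, and $t_j$ commutes with $v_k$ for $k\neq j,j+1$. The even subalgebra $G_n[0]$ is generated by the $t_j$ and the elements $e_j:=v_jv_{j+1}$. These satisfy $e_j^2=-1$ and
\begin{equation}\label{eq:mixed}
e_jt_j+t_je_j=(q-q^{-1})(1+e_j).
\end{equation}

\begin{thm}[{\cite[Theorem 1.5 and Corollary 5.12]{EMS}, \cite[Section 4.2]{EW}}]\label{thm:EMS}
\begin{enumerate}[(a)]
\item The category $\cD_N$ is unitary. It is the Cauchy completion of the quotient by negligible morphisms of a pivotal category $\mathcal{SE}_N$, which is given by generators and relations with coefficients in $\Q(q)$. The generating object is $X$.
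\item There are $t,e\in\End(X\otimes X)$ such that letting $t_j$ and $e_j$ act as $t$ and $e$ on the factors $j,j+1$ defines a surjection $G_n[0]\to\End(X^{\otimes n})$.
\item The morphism $t$ is a generator of $\mathcal{SE}_N$, and is a scalar multiple of the self-braiding of $\bX$. The morphism $e$ is a scalar multiple of the rotation of the projection of $X\otimes X^*$ onto $g$.
\end{enumerate}
\end{thm}

The scalar relating $t$ to the braiding is a root of unity, since the eigenvalues of both maps are roots of unity.

Let $Y_N$ be the set of strict partitions with all parts less than $N$. We write $\ell(\la)$ for the number of parts of $\la$.

\begin{thm}[{\cite[Theorem 1.2 and Section 4.3]{EW}}]\label{thm:EW}
The simple objects of $\cD_N$ are the $\la\in Y_N$ with $\ell(\la)$ odd, and the $(\la,\pm)$ with $\la\in Y_N$ and $\ell(\la)$ even. We have $\one=(\emptyset,+)$, $g=(\emptyset,-)$, and $X=(1)$. For $\la\neq\emptyset$, the objects labeled by $\la$ occur in $X^{\otimes|\la|}$. The objects $\one$ and $g$ occur in $X^{\otimes N}$. Tensoring with $g$ fixes $\la$ and exchanges $(\la,\pm)$. Furthermore
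\[ X\otimes X\cong(2)\oplus(2),\qquad X\otimes X^*\cong\one\oplus g\oplus((N-1,1),+)\oplus((N-1,1),-). \]
\end{thm}

As $\dim X=1/\sin(\pi/2N)>2$, we see that $X\otimes X$ has no invertible summand, and that $\one$ and $g$ are the only invertible summands of $X\otimes X^*$. As $g\otimes X\cong X\cong X\otimes g$, the space
\[ \cL:=\operatorname{span}\left\{(\beta\otimes\id_X)(\id_X\otimes\alpha)\ :\ \alpha\in\Hom(X,g\otimes X),\ \beta\in\Hom(X\otimes g,X)\right\} \]
has dimension at most one. By Theorem~\ref{thm:EMS}(c) it is the line spanned by $e$.

\begin{defn}
We write $\cP$ for the strict monoidal category of tensor powers of $X$, so that $\cD_N$ is the Cauchy completion of $\cP$. A \emph{$\sigma$-automorphism} of $\cP$ is a strict monoidal $\sigma$-autoequivalence which is the identity on objects. For a field $K\subseteq\C$, a \emph{$K$-form} of $\cP$ is a choice of $K$-form of each morphism space which contains the identities and is closed under composition and tensor product.
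\end{defn}

A $\sigma$-automorphism of $\cP$ extends to $\cD_N$, and so permutes the simple objects. A $K$-form of $\cP$ determines a $\sigma$-automorphism for each $\sigma\in\Aut(\C/K)$.

The negligible ideal is the radical of the trace pairing, so its formation commutes with extension of scalars. Hence by Theorem~\ref{thm:EMS}(a), the $\Qab$-linear span of the diagrams of $\mathcal{SE}_N$ is a $\Qab$-form $\cP_0$ of $\cP$. It contains $t$, and is closed under partial traces. We write $\hat\sigma$ for the $\sigma$-automorphism determined by $\cP_0$.

\subsection{Path representations}\label{sub:paths}

We recall from \cite[Sections 2.9, 2.10, and 3]{EW} the simple modules of $\End(X^{\otimes n})$.

Consider paths of length $n$ in $Y_N$ which start at $\emptyset$. A step either adds a box to a row, or deletes a row of $N-1$ boxes. The \emph{content} of a step is the number of boxes in that row beforehand. A path $\Lambda$ is determined by its sequence of contents $m_1,\dots,m_n\in\{0,\dots,N-1\}$. We put
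\[ \{m\}:=\frac{q^{2m+1}+q^{-2m-1}}{q+q^{-1}},\qquad x_m^{\pm1}=\{m\}\mp(q-q^{-1})\sqrt{[m][m+1]}. \]
The numbers $\{m\}=\cos\frac{(2m+1)\pi}{2N}\big/\cos\frac{\pi}{2N}$ are distinct for $0\leq m\leq N-1$. The Jucys-Murphy elements are the commuting invertible elements of $G_n[0]$ given by $J_1=1$ and $J_k=(t_{k-1}+(q-q^{-1})e_{k-1})J_{k-1}t_{k-1}$.

\begin{thm}[\cite{EW}]\label{thm:paths}
For each $\la\in Y_N$ which is the end of a path of length $n$, there is a $G_n$-module $V_\la$ with basis $v_I\psi_\Lambda$. Here $\Lambda$ is a path of length $n$ ending at $\la$, and $v_I$ is the ordered product of the $v_k$ for $k\in I\subseteq\{1,\dots,n\}$. The $v_k$ act by left multiplication, and the following hold.
\begin{enumerate}[(a)]
\item The element $J_k$ acts on $v_I\psi_\Lambda$ by $x_{m_k}$ if $k\in I$, and by $x_{m_k}^{-1}$ otherwise.
\item If $Y$ is a simple object labeled by $\la$, then the $G_n[0]$-module $W_Y:=\Hom(Y,X^{\otimes n})$ is a summand of $V_\la$. Every joint eigenvalue of the $J_k$ on $V_\la$ occurs in $W_Y$. These $W_Y$ are all the simple modules of $\End(X^{\otimes n})$.
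\item Suppose $n=|\la|$, and let $d(1)<\dots<d(\ell)$ be the steps of $\Lambda$ with content $0$, where $\ell=\ell(\la)$. The operators
\[ \kappa_0(v_I\psi_\Lambda)=(-1)^{|I|}v_I\psi_\Lambda,\qquad \kappa_j(v_I\psi_\Lambda)=v_Iv_{d(j)}\psi_\Lambda\quad(1\leq j\leq\ell) \]
generate a Clifford algebra commuting with $G_n[0]$. The modules $W_Y$ are the images of its minimal idempotents. For $\ell$ even, the central element $\kappa:=\kappa_0\kappa_1\cdots\kappa_\ell$ acts on $W_{(\la,+)}$ and $W_{(\la,-)}$ by opposite fourth roots of unity.
\end{enumerate}
\end{thm}

\section{The Galois action on the simple objects of $\cD_N$}\label{sec:galois}

In this section we find out how the $\sigma$-autoequivalences which fix $X$ permute the simple objects. We first treat those which fix $t$, and then show that there is at most one other possibility.

\subsection{A character value}

We call an element of $G_n[0]$ \emph{rational} if it is a polynomial in the $t_j$ and $e_j$ with coefficients in $\Q(q)$. The $J_k$ are rational. So are their inverses, as the rational elements form a finite-dimensional algebra over $\Q(q)$.

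\begin{lem}\label{lem:character}
Let $\emptyset\neq\la\in Y_N$, and put $n=|\la|$ and $\ell=\ell(\la)$.
\begin{enumerate}[(a)]
\item There is a rational element $P\in G_n[0]$ which acts on $W_Y$ as a non-zero idempotent if $Y$ is labeled by $\la$, and as zero otherwise.
\item If $\ell$ is even, then there are a rational element $a\in G_n[0]$ and a scalar $\gamma\in\Q(q)^\times$ such that $aP$ acts on $W_{(\la,\pm)}$ as $\pm\gamma\sqrt{[\la_1]\cdots[\la_\ell]}\,P$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a path $\Lambda$ of length $n$ ending at $\la$, with contents $m_k$. Define
\[ P:=\prod_{k=1}^n\ \prod_{\substack{0\leq m\leq N-1\\ m\neq m_k}}\frac{J_k+J_k^{-1}-2\{m\}}{2\{m_k\}-2\{m\}}. \]
By Theorem~\ref{thm:paths}(a), $P$ fixes the vectors $v_I\psi_\Lambda$ and kills the basis vectors of every other path. Part (a) now follows from Theorem~\ref{thm:paths}(b).

For (b), let $D=\{d(1),\dots,d(\ell)\}$ and $z=v_{d(1)}\cdots v_{d(\ell)}$. As $\ell$ is even, $z$ is a product of the $e_j$. Define
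\[ a:=z\prod_{k\notin D}(J_k-J_k^{-1}),\qquad \Delta:=\prod_{k\notin D}(x_{m_k}-x_{m_k}^{-1}). \]
The product of the $J_k-J_k^{-1}$ acts on $v_I\psi_\Lambda$ by $(-1)^{n-\ell-|I\setminus D|}\Delta$. Also $z$ anticommutes with $v_k$ for $k\in D$, and commutes with the other $v_k$. Hence
\[ a\,v_I\psi_\Lambda=(-1)^{n-\ell}\,\Delta\,(-1)^{|I|}\,v_Iz\,\psi_\Lambda. \]
Up to a sign which does not depend on $I$, the right hand side is $\Delta\,\kappa(v_I\psi_\Lambda)$. By Theorem~\ref{thm:paths}(c), $aP$ therefore acts on $W_{(\la,\pm)}$ as $\pm c\Delta P$ for a fourth root of unity $c$.

It remains to compute $\Delta$. As $n=|\la|$, no step of $\Lambda$ deletes a row. So the $j$-th row contributes the non-zero contents $1,\dots,\la_j-1$. We have $x_m-x_m^{-1}=-2(q-q^{-1})\sqrt{[m][m+1]}$, and for $\la_j\geq 2$
\[ \prod_{m=1}^{\la_j-1}\sqrt{[m][m+1]}=[2]\cdots[\la_j-1]\,\sqrt{[\la_j]}. \]
Since $[1]=1$ and $[m]\neq0$ for $1\leq m<N$, the result follows.
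\end{proof}

\begin{remark}
The case $\la=(2,1)$ is all that is needed to see that $\cD_5$ is not cyclotomic, and its square root can be seen without paths. Let $p=(t_1+q^{-1})/(q+q^{-1})$ and $y=v_1+q^2v_2$. The relations give $t_1yp=q\,yp$, and so $pyp=yp$. Hence the rational element $E=yv_3p$ satisfies
\[ E^2=-y^2p=-q^2[2]\,p. \]
The image of $p$ in $X^{\otimes3}$ is $(2)\otimes X$, which contains $((2,1),+)$ once by the fusion rules of \cite{EW}. So the character of this object takes the value $\pm iq\sqrt{[2]}$ on $E$.
\end{remark}

\subsection{Automorphisms which fix the crossing}

For $\sigma\in\Aut(\C/\Qab)$, $1\leq b<N$, and $\la\in Y_N$, we define the signs
\[ \ep_\sigma(b):=\sigma\big(\sqrt{[b]}\big)\big/\sqrt{[b]},\qquad \ep_\sigma(\la):=\prod_j\ep_\sigma(\la_j). \]

\begin{prop}\label{prop:action}
Let $\sigma\in\Aut(\C/\Qab)$, and let $\Phi$ be a $\sigma$-automorphism of $\cP$ with $\Phi(t)=t$. Then $\Phi(e)=e$, and $\Phi$ acts on the simple objects by
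\[ \la\mapsto\la,\qquad (\la,\pm)\mapsto(\la,\pm\ep_\sigma(\la)). \]
\end{prop}

\begin{proof}
The object $g$ is the only non-trivial invertible summand of $X\otimes X^*$, so $\Phi(g)\cong g$. This settles the case $\la=\emptyset$. It also shows that $\Phi$ preserves the line $\cL$, so that $\Phi(e)=ce$ for a scalar $c$. Applying $\Phi$ to \eqref{eq:mixed} gives $c(1+e)=1+ce$, and hence $c=1$.

It follows that $\Phi$ fixes the image in $\End(X^{\otimes n})$ of every rational element $r$. Let $\chi_Y$ be the character of $W_Y$. As $\Phi$ induces a $\sigma$-semilinear bijection $W_Y\to W_{\Phi(Y)}$ commuting with $r$, we get
\[ \chi_{\Phi(Y)}(r)=\sigma(\chi_Y(r)). \]
Let $Y$ be labeled by $\la\neq\emptyset$, and take $n=|\la|$. Choosing $r=P$ in Lemma~\ref{lem:character} shows that $\Phi(Y)$ is labeled by $\la$, and that $\chi_{\Phi(Y)}(P)=\chi_Y(P)\neq 0$. When $\ell(\la)$ is even, choosing $r=aP$ then determines the sign.
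\end{proof}

In particular the proposition applies to $\hat\sigma$. As every $\hat\sigma$ fixes $e$, we have $e\in\cP_0$.

\begin{remark}
It is stated without proof in \cite[Section 2.9]{EW} that changing the signs of the square roots does not change the isomorphism classes of the representations. Proposition~\ref{prop:action} shows that, for the simple $G_n[0]$-modules, this holds only up to exchanging $W_{(\la,+)}$ and $W_{(\la,-)}$.
\end{remark}

\subsection{Half-braidings on the generating object}

An arbitrary autoequivalence need not fix $t$. To control this we pass to the centre. We use the fact that a simple object of $\cC_N$ with the same dimension as $V$ has the form $J\otimes V$ or $J\otimes V^*$ with $J$ invertible \cite[Section 4]{Gan02}.

\begin{lem}\label{lem:lifts}
Let $\sigma\in\Aut(\C/\Qab)$, and let $\Phi$ be a $\sigma$-autoequivalence of $\cD_N$ with $\Phi(X)\cong X$.
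\begin{enumerate}[(a)]
\item If $N$ is odd, then $\Phi(\bX)\cong\bX$.
\item If $N$ is even, then $\Phi(\bX)$ is isomorphic to $\bX$ or to one other object $\bX'$, which does not depend on $\sigma$ or $\Phi$.
\item If $\Phi(\bX)\cong\bX$, then $\Phi$ acts on the simple objects as in Proposition~\ref{prop:action}.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi(\bX)\cong W\boxtimes s$. The object $\bX\otimes\bX^*$ is the sum of the unit and a non-invertible simple object, so the same holds for $\Phi(\bX)$. This rules out the spinor of dimension $\sqrt2$, and so $s$ is invertible. Hence $\dim W=\dim V$. It follows that $\Phi(\bX)$ is $\mathbf{u}\otimes\bX$ or $\mathbf{u}\otimes\bX^*$ for an invertible $\mathbf{u}\in\cZ(\cD_N)$. Let $u\in\cD_N$ be the object underlying $\mathbf u$.

In the second case $u\otimes X^*\cong X$, so $u$ is a summand of $X\otimes X$. This is impossible. In the first case $u$ is a summand of $X\otimes X^*$, so $u$ is $\one$ or $g$. Thus
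\[ \Phi(\bX)\cong\mathbf{w}\otimes\bg^{k}\otimes\bX,\qquad k\in\{0,1\}, \]
where $\mathbf{w}$ is the unit object equipped with some half-braiding.

This half-braiding is a monoidal automorphism of the identity functor, and is determined by the scalar $\zeta$ by which it acts on $X$. We have $\zeta^N=1$, as $\one\subset X^{\otimes N}$. It acts trivially on $\one$ and $g$, as these are summands of $X\otimes X^*$. Hence $\mathbf{w}$ has twist $1$, centralises $\bg$, and has double braiding $\zeta$ with $\bX$. Also $\bg$ has twist $-1$ and centralises $\bX$. So
\[ \theta_{\Phi(\bX)}=(-1)^k\zeta\,\theta_{\bX}. \]
By Lemma~\ref{lem:semilinear}(b) we get $\zeta=(-1)^k$. If $k=0$, then $\Phi(\bX)\cong\bX$. If $k=1$, then $\zeta=-1$. This forces $N$ to be even, and determines $\Phi(\bX)$. We have proved (a) and (b).

For (c), transporting $\Phi$ along an isomorphism $\Phi(\bX)\to\bX$ gives a $\sigma$-automorphism of $\cP$ with the same action on simple objects. It fixes the self-braiding of $\bX$. As $t$ is this braiding multiplied by a root of unity, it fixes $t$.
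\end{proof}

\subsection{An involution for even $N$}

The second possibility in Lemma~\ref{lem:lifts}(b) does occur.

\begin{lem}\label{lem:T}
Let $N$ be even. There is a linear automorphism $T$ of $\cP$ such that $T^2=\id$, $T(\cP_0)=\cP_0$, and $T(Y)\cong g^{\otimes n}\otimes Y$ for every summand $Y$ of $X^{\otimes n}$. It satisfies $T(\bX)\cong\bX'$.
\end{lem}

\begin{proof}
The central object $\bg$ has order two and self-braiding $-1$. Hence the spaces $\Hom(Y,Y')\oplus\Hom(Y,g\otimes Y')$ form a monoidal supercategory with even part $\cD_N$ \cite{ALW}. In it, odd morphisms on different tensor factors anticommute, and an even morphism commutes with all morphisms on other tensor factors.

As $g\otimes X\cong X$, there is an odd endomorphism of $X$ which squares to $1$. Let $\nu_j$ denote its action on the $j$-th factor of $X^{\otimes n}$, and put $w_n=\nu_1\cdots\nu_n$. The even morphism $\nu_1\nu_2\in\End(X\otimes X)$ lies in $\cL$ and squares to $-1$, so it equals $\pm e$.

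The category $\cD_N$ inherits the $\Z/N$-grading of $\cC_N$, with $X$ in degree $1$. So $\Hom(X^{\otimes m},X^{\otimes n})$ vanishes unless $N$ divides $n-m$, and in that case $n-m$ is even. For $a$ in this space we define the even morphism
\[ T(a):=i^{(n-m)/2}\,w_n\,a\,w_m^{-1}. \]
Clearly $T$ respects composition. We have $w_{n+n'}=(w_n\otimes\id)(\id\otimes w_{n'})$. Since $a$ and $T(a')$ are even, the interchange rule gives $T(a\otimes a')=T(a)\otimes T(a')$. Next, $w_n^2=(-1)^{n(n-1)/2}$, and
\[ \frac{n(n-1)}2-\frac{m(m-1)}2=\frac{n-m}{2}\,(n+m-1)\equiv\frac{n-m}2\pmod 2. \]
This gives $T^2=\id$.

Let $a\in\cP_0$. If $m$ and $n$ are even, then $w_n=\pm e_1e_3\cdots e_{n-1}$ lies in $\cP_0$, as does $w_m^{-1}$, and so $T(a)\in\cP_0$. If they are odd, then $T(a)\otimes\id_X=T(a\otimes\id_X)$ lies in $\cP_0$. Taking a partial trace shows that $T(a)\in\cP_0$.

If $Y$ is the image of an idempotent $p\in\End(X^{\otimes n})$, then $w_n$ restricts to an isomorphism of parity $n$ from $Y$ to the image of $T(p)$. Hence $T(Y)\cong g^{\otimes n}\otimes Y$. In particular $T$ exchanges $((2,1),\pm)$. By Lemma~\ref{lem:lifts}(c) with $\sigma=\id$, we cannot have $T(\bX)\cong\bX$. So $T(\bX)\cong\bX'$.
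\end{proof}

\section{The field of definition of $\cD_N$}\label{sec:field}

We now prove Theorem~\ref{thm:field}. It is convenient to introduce
\[ M_N:=\Qab\left(\sqrt{[b]}\ :\ 1\leq b<N\right)=K_N\big(\sqrt{[2]}\big). \]
If $N$ is odd then $[2]=[N-2]$ with $N-2$ odd, and so $M_N=K_N$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
If $\cD_N$ is defined over $L\supseteq\Qab$, then $K_N\subseteq L$.
\end{prop}

\begin{proof}
It suffices to show that each $\sigma\in\Aut(\C/L)$ fixes $K_N$ pointwise. Let $\Phi$ be a $\sigma$-autoequivalence fixing every simple object, as in Lemma~\ref{lem:semilinear}(a). For $2\leq b<N$ put $Z_b=((b,1),+)$, and note that $\ep_\sigma((b,1))=\ep_\sigma(b)$.

Suppose $\Phi(\bX)\cong\bX$. As $\Phi$ fixes $Z_b$, Lemma~\ref{lem:lifts}(c) gives $\ep_\sigma(b)=1$ for all $b$.

Otherwise $N$ is even and $\Phi(\bX)\cong\bX'\cong T(\bX)$. Then $T^{-1}\Phi$ fixes $\bX$, and sends $Z_b$ to $g^{\otimes(b+1)}\otimes Z_b$. Now Lemma~\ref{lem:lifts}(c) gives $\ep_\sigma(b)=(-1)^{b+1}$ for all $b$.

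In both cases $\ep_\sigma(b)\ep_\sigma(b+2)=1$, so $\sigma$ fixes the generators of $K_N$.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{lem:split}
Let $K$ be an algebraic extension of $\Qab$, and let $\cP'$ be a $K$-form of $\cP$. Suppose that for every $\sigma\in\Aut(\C/K)$, the $\sigma$-automorphism determined by $\cP'$ fixes every simple object. Then $\cD_N$ is defined over $K$.
\end{lem}

\begin{proof}
The algebra $\End_{\cP'}(X^{\otimes n})$ is semisimple, as its complexification is. The minimal central idempotents of the complexification are fixed by $\Aut(\C/K)$, and so lie in $\cP'$. Hence the algebra is a product of central simple $K$-algebras. The Brauer group of an algebraic extension of $\Qab$ is trivial \cite[Chapter II, Section 3.3]{Serre}, so these are matrix algebras over $K$. Thus every simple object of $\cD_N$ is the image of an idempotent of $\cP'$. The Cauchy completion of $\cP'$ is then the required form.
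\end{proof}

\begin{prop}\label{prop:upper}
The category $\cD_N$ is defined over $K_N$.
\end{prop}

\begin{proof}
Let $\cP_M$ be the $M_N$-linear span of $\cP_0$. By Proposition~\ref{prop:action}, $\hat\sigma$ fixes every simple object when $\sigma$ fixes $M_N$. If $M_N=K_N$, the result follows from Lemma~\ref{lem:split}.

Suppose $M_N\neq K_N$. Then $N$ is even, and the generator $\tau$ of $\operatorname{Gal}(M_N/K_N)$ multiplies $\sqrt{[b]}$ by $(-1)^{b+1}$. Let $\hat\tau$ be its action on $\cP_M$. By Lemma~\ref{lem:T}, $T$ commutes with $\hat\tau$, and $\hat\tau T$ is a $\tau$-semilinear monoidal involution of $\cP_M$. By Galois descent, its fixed points are a $K_N$-form $\cP'$ of $\cP$.

Let $\sigma\in\Aut(\C/K_N)$. If $\sigma$ fixes $M_N$, then the $\sigma$-automorphism determined by $\cP'$ is $\hat\sigma$, which fixes every simple object. Otherwise it is $\hat\sigma T$. In this case, for $\ell(\la)$ even,
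\[ \ep_\sigma(\la)=\prod_j(-1)^{\la_j+1}=(-1)^{|\la|}. \]
So $\hat\sigma$ and $T$ both exchange $(\la,\pm)$ exactly when $|\la|$ is odd, and $\hat\sigma T$ fixes every simple object. We conclude by Lemma~\ref{lem:split}.
\end{proof}

\subsection{The degree of $K_N$}

\begin{lem}\label{lem:degree}
We have $[K_N:\Qab]\geq\varphi(N)/2$.
\end{lem}

\begin{proof}
Let $U$ be the multiplicative group generated by the positive real numbers $[1],\dots,[N-1]$. Let $U_0$ be the subgroup of elements which are squares in $\Qab$. By Kummer theory $[M_N:\Qab]=|U/U_0|$. An element of $U_0$ is the square of a real cyclotomic number, and so all of its Galois conjugates are positive.

For $0<k<N$ coprime to $2N$, let $\sigma_k$ be the Galois automorphism $e^{\pi i/N}\mapsto e^{k\pi i/N}$. The sign of $\sigma_k(u)$ defines a character of $U/U_0$. Its value on $[b]$ is $(-1)^{\lfloor bk/N\rfloor}$. As $b$ runs from $1$ to $N-1$, the integer $\lfloor bk/N\rfloor$ rises from $0$ to $k-1$ in steps of at most one. So this sequence of signs changes exactly $k-1$ times, and distinct values of $k$ give distinct characters. Hence $[M_N:\Qab]\geq\varphi(2N)/2$.

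For odd $N$ we have $K_N=M_N$ and $\varphi(2N)=\varphi(N)$. For even $N$ we have $[M_N:K_N]\leq2$ and $\varphi(2N)=2\varphi(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
The first claim is Propositions~\ref{prop:lower} and~\ref{prop:upper}, and the bound is Lemma~\ref{lem:degree}. For $N\geq4$ we have $\varphi(N)>2$ unless $N\in\{4,6\}$. For $N=4$ the product $[b][b+2]$ is $1$, and for $N=6$ the products are $2,3,2$. So $K_4=K_6=\Qab$.
\end{proof}

\section{The Morita class of $\cD_5$}\label{sec:morita}

In this section $N=5$, and we write $\cC=\cC_5$, $\cS=\cS_5$, and $\cV=\cV(\mathfrak{sl}_5,5)$. The central charge of $\cV$ is $12$. The category $\cS$ is pointed with group $(\Z/2)^2$. Its non-trivial simple objects have conformal weights $\frac12,\frac32,\frac32$, so they all have twist $-1$. In particular $\cS$ contains no non-trivial connected \'etale algebra.

\subsection{Reduction to \'etale algebras}

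\begin{lem}\label{lem:reduce}
Every fusion category $\cD$ Morita equivalent to $\cD_5$ is equivalent to $\cC_B$ for a connected \'etale algebra $B\in\cC$ with $\cC_B^0\simeq\cS$.
\end{lem}

\begin{proof}
Morita equivalent categories have equivalent centres, so $\cZ(\cD)\simeq\cC\boxtimes\cS^{\mathrm{rev}}$ by (E2). In particular $(\dim\cD)^2=4\dim\cC$. By (E3), $\cD$ has a fusion subcategory equivalent to $\cC_B$ for some $B$. By (E1),
\[ \dim\cC_B^0=\frac{(\dim\cC_B)^2}{\dim\cC}\leq\frac{(\dim\cD)^2}{\dim\cC}=4. \]
On the other hand $\cC_B^0$ is Witt equivalent to $\cS$. By (E4), $\cS$ is the category of local modules over some connected \'etale algebra in $\cC_B^0$. As $\dim\cS=4$, this algebra is trivial and $\cC_B^0\simeq\cS$. The inequality is therefore an equality, so $\cC_B$ is all of $\cD$.
\end{proof}

\subsection{Uniqueness of the algebra}

The next result is contained in Gannon's classification of \'etale algebras in low rank \cite{Gan23}. We include a direct proof. Its last step is the free fermion argument of Goddard and Schwimmer \cite{GS}.

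\begin{prop}\label{prop:unique}
If $B\in\cC$ is a connected \'etale algebra with $\cC_B^0\simeq\cS$, then $B\cong A$ as algebras.
\end{prop}

\begin{proof}
By \cite{HKL,CKM}, $B$ is a simple vertex operator algebra extending $\cV$, with module category $\cC_B^0$. We first show that one of its modules contains the adjoint representation in weight $\frac12$.

Let $x=e^{2\pi i\tau}$. Let $f_B(\tau)$ be the trace of $x^{L_0-1/2}$ on $B$, and let $h_B(\tau)$ be the sum of the corresponding traces on the three non-trivial simple local modules. The characters of $\cV$ are holomorphic and transform under $SL_2(\Z)$ by the modular data of $\cC$ \cite[Chapter 13]{Kac}. Restriction of modules intertwines the modular data of $\cC_B^0$ with that of $\cC$ \cite[Section 4]{KO}. From the modular data of $\cS$, the pair $(f,h)=(f_B,h_B)$ transforms by
\begin{equation}\label{eq:modular}
\tau\mapsto\tau+1:\ (f,h)\mapsto(-f,h),\qquad\quad \tau\mapsto-1/\tau:\ (f,h)\mapsto\left(\frac{f+h}2,\frac{3f-h}2\right).
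\end{equation}
The non-trivial simple $\cV$-modules have positive conformal weight, and $B$ is connected. So $f_B=x^{-1/2}+O(x^{1/2})$ and $h_B=O(1)$.

All of this applies to $A$ as well. Hence $f=f_B-f_A$ and $h=h_B-h_A$ satisfy \eqref{eq:modular}, with $f=O(x^{1/2})$ and $h=O(1)$. Up to sign, $SL_2(\Z)$ permutes the functions $f$, $(h+f)/2$, $(h-f)/2$ transitively. The square of their product is thus an invariant holomorphic function vanishing at the cusp, and so is zero. Hence one of the three functions vanishes, and then all of them do. We get $h_B=h_A$. The constant term of $h_A$ is $24$, so the weight $\frac12$ spaces of the local $B$-modules have total dimension $24$.

A vector of weight $\frac12$ in one of these modules lies in the top level of a simple $\cV$-module, whose highest weight $\mu$ satisfies $(\mu,\mu+2\rho)=10$. This quantity is $\frac{24}5$ for $\omega_1,\omega_4$, it is $\frac{36}5$ for $\omega_2,\omega_3$, and it is $10$ for $\omega_1+\omega_4$. It exceeds $10$ for every other non-zero dominant weight. So there is a simple local module $M$ such that $M_{1/2}$ is the adjoint representation of $\mathfrak{sl}_5$.

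The module $M$ is invertible of order two, with dimension $1$ and twist $-1$. Hence $B\oplus M$ is a simple vertex operator superalgebra \cite{CKL}. On $M_{1/2}$ the product $a_{(0)}b=(a,b)\one$ is given by the invariant bilinear form of this superalgebra, which is non-degenerate. So $M_{1/2}$ generates a copy of the algebra of $24$ free fermions. Its even part is a vertex subalgebra $\cV(\mathfrak{so}_{24},1)\subseteq B$, with weight one space $\Lambda^2M_{1/2}$.

As an $\mathfrak{sl}_5$-module, $\Lambda^2M_{1/2}$ contains the adjoint representation. The weight one space of $B$ is the sum of $\cV_1=\mathfrak{sl}_5$ and top levels of simple $\cV$-modules of conformal weight $1$. None of the latter is the adjoint representation, whose conformal weight is $\frac12$. Hence $\cV_1\subset\Lambda^2M_{1/2}$, and this is the inclusion $\mathfrak{sl}_5\subset\mathfrak{so}_{24}$ given by the adjoint representation. So $A$ is a subalgebra of $B$. By (E1) we have $\dim A=\dim B$, and therefore $A=B$.
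\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:unique}, every fusion category Morita equivalent to $\cD_5$ is equivalent to $\cD_5$. For $N=5$ we have $[1]=[4]=1$ and $[2]=[3]=(1+\sqrt5)/2$. Hence $K_5=\Qab\big(\sqrt{(1+\sqrt5)/2}\big)$. This field is not $\Qab$ by Lemma~\ref{lem:degree}, and the result follows from Theorem~\ref{thm:field}.
\end{proof}

We finish by noting that the example is only one graded extension away from a cyclotomic category.

\begin{cor}
There is a cyclotomic fusion category with a $\Z/5$-graded extension which is not Morita equivalent to any cyclotomic fusion category.
\end{cor}

\begin{proof}
The degree zero part of $\cD_5$ has simple objects $(\la,\pm)$ for $\la=\emptyset$, $(4,1)$, $(3,2)$, $(4,3,2,1)$. For each of these $\prod_j[\la_j]$ is a square in $\Qab$, so by Proposition~\ref{prop:action} they are fixed by every $\hat\sigma$. The proof of Lemma~\ref{lem:split}, applied to the tensor powers of $X^{\otimes5}$ in $\cP_0$, shows that the degree zero part is defined over $\Qab$. Now apply Theorem~\ref{thm:morita}.
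\end{proof}

\end{document}
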